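\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\let\ka\kappa \let\la\lambda \let\si\sigma \let\ga\gamma
\let\dl\delta \let\der\partial \let\phi\varphi
\let\leq\leqslant \let\geq\geqslant
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bW}{\mathbf W}
\newcommand{\bR}{\mathbf R}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\hE}{\widehat E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Calogero-Moser eigenfunctions modulo $p^s$ for $n$ particles]
{Calogero-Moser eigenfunctions modulo $p^s$\\ and their $p$-adic limit for $n$ particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

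\begin{abstract}
Gorsky and Varchenko constructed polynomial eigenfunctions modulo $p^s$ of the
$n$-particle Calogero-Moser operators for a coupling $\ka=r/q$ and a prime
$p\equiv1\pmod q$. They found the $p$-adic limit for $n=2$. We compute these
eigenfunctions modulo $p^s$ for all $n$ and $s$. If $\ka<1-1/n$, all of them are zero
modulo $p^s$. If $\ka\geq1-1/n$, they are multiples of a symmetrization or
antisymmetrization of the regularized Dunkl kernel. This gives the $p$-adic limit for
every $n$ and a bispectral symmetry modulo $p^s$. We also obtain nonzero eigenfunctions
for every odd prime $p$ and every $p$-integral rational coupling.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{KZ equations and Calogero-Moser systems modulo $p^s$}

The Matsuo-Cherednik map \cite{Ma,Ch} turns a solution of the KZ equations into two
eigenfunctions of Calogero-Moser operators. Hypergeometric solutions of the KZ equations
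have arithmetic analogs, in which the master function is replaced by a polynomial and the
integral by one of its coefficients \cite{SV,V2,EV}. Gorsky and Varchenko \cite{GV}
combined the two constructions. For an odd prime $p\equiv1\pmod q$ and $\ka=r/q$ with
$1/2<\ka<1$, they obtained polynomials $\phi_{s,d},\psi_{s,d}$ in $z=(z_1,\dots,z_n)$ and
$\la=(\la_1,\dots,\la_n)$, labeled by a discrete parameter $d$. These satisfy
\begin{equation}\label{CM}
\Big(-\sum_i\der_i^2+\ka(\ka\mp1)\sum_{i\ne j}\frac1{(z_i-z_j)^2}\Big)f
\equiv-p^2\Big(\sum_i\la_i^2\Big)f\pmod{p^s},
\end{equation}
where $\der_i=\der/\der z_i$, with the upper sign for $\phi_{s,d}$ and the lower sign for
$\psi_{s,d}$.

For $n=2$ they showed that the eigenfunctions with $d=1$ are nonzero and that the limit
$s\to\infty$ is given by Kummer's function. For $n>2$ the paper \cite{GV} does not decide
whether the eigenfunctions are nonzero. It leaves open the $p$-adic limit, the
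compatibility with bispectral duality, and the relation to finite-dimensional
representations of the rational Cherednik algebra.

The $p$-adic limits of KZ solutions given by one-dimensional integrals without an
exponential factor are studied in \cite{V2,VV}. Recently Koroteev \cite{Ko} constructed,
for all $n$ and $0<\ka\leq1/2$, polynomial approximations to the vertex function of the
cotangent bundle of the complete flag variety. They solve the trigonometric Calogero-Moser
equations modulo $p^s$, satisfy Dwork congruences, and converge coefficientwise, though
not in the supremum norm on coefficients. His master polynomial is different and has no
spectral variables $\la$. Here we treat the rational system and the polynomials of
\cite{GV}.

\subsection{Exposition of material}

Let $I_{s,\si,d}(z,\la)$, $\si\in S_n$, be the coordinates of the KZ solution from which
$\phi_{s,d}$ and $\psi_{s,d}$ are made. We allow all $0<\ka<1$. Our main result, Theorem
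\ref{main}, says that
\[
I_{s,\si,d}(z,\la)\equiv
\begin{cases}
(-1)^\si c_{s,d}(z)\,\hE(\si z,p\la), & \ka\geq1-1/n,\\
0, & \ka<1-1/n,
\end{cases}
\pmod{p^s}.
\]
Here $\hE$ is an explicit multiple of the Dunkl kernel with multiplicity $-\ka$, and it
does not depend on $p,s,d$. In the first case the polynomial $c_{s,d}$ is computed modulo
$p$ and is nonzero modulo $p$ for an explicit $d$. The congruence holds modulo the full
power $p^s$, for every odd prime $p\equiv1\pmod q$. In particular, for a fixed $\ka$ the
construction of \cite{GV} produces only the zero eigenfunction once $n>1/(1-\ka)$.

The theorem is stated in Section \ref{sec2}. Section \ref{sec3} gives an algebraic form of
a recursion for the Dunkl kernel, and Section \ref{sec4} proves the theorem. In Section
\ref{sec5} we deduce the uniform $p$-adic limit and the bispectral symmetry. We also show
that for $\ka=1-1/n$ the Taylor coefficients of the limit span the relations of a
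finite-dimensional representation of the Cherednik algebra. In Section \ref{sec6} we
construct nonzero eigenfunctions modulo $p^s$ for all $n$, all odd $p$ and all
$\ka\in\Q\cap\Z_p$. Section \ref{sec7} lists the questions that remain.

\section{Hypergeometric solutions modulo $p^s$}\label{sec2}

\subsection{Notation}

Let $p$ be an odd prime. For a polynomial or power series $f$ over $\Q$, let $\ord f$ be
the infimum of the $p$-adic orders of its coefficients. On polynomials this is a
valuation, and we extend it to rational functions. We call $f$ {\it integral} if
$\ord f\geq0$, and write $f\equiv g\pmod{p^s}$ if $\ord(f-g)\geq s$. We often use
\begin{equation}\label{half}
\ord(p^k/k!)\geq k/2 .
\end{equation}
For a tuple $y$, put $|y|=\sum_ay_a$ and $\dl(y)=\prod_{a<b}(y_a-y_b)$. The symbols
$\Sym_y$ and $\Alt_y$ denote the sum and the alternating sum over all permutations of $y$.
Put $\si z=(z_{\si^{-1}(1)},\dots,z_{\si^{-1}(n)})$.

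Except in Section \ref{sec6}, we assume
\begin{equation}\label{ass}
\ka=\frac rq,\qquad 0<r<q,\qquad p\equiv1\pmod q .
\end{equation}
For $s\geq1$ denote
\[
N=p^s,\qquad M=M_s=\ka\,(p^s-1),\qquad L=L_s=(1-\ka)(p^s-1).
\]
The numbers $M,L$ are positive integers, $M+L+1=N$, and $M\equiv-\ka\pmod{p^s}$.

\subsection{Master polynomial and weight functions}

Consider the rows of variables $t_i=(t_{i,1},\dots,t_{i,n-i})$, $i=1,\dots,n-1$, and put
$t_0=z$. Define
\begin{gather*}
S(t,z,\la)=\la_1|z|+\sum_{i=1}^{n-1}(\la_{i+1}-\la_i)|t_i|,\\
F(t,z)=\prod_{i=1}^{n-1}\Big(\dl(t_i)^{2L+2}\prod_{j,j'}(t_{i,j}-t_{i-1,j'})^{M}\Big).
\end{gather*}
The master polynomial of \cite{GV} is $\Phi_s=\exp_s(pS)\,\dl(z)^{L+1}F$, where $\exp_s$
is the Taylor polynomial of the exponential of degree $[s\frac{p-1}{p-2}]+1$. We have
$\exp_s(pS)\equiv e^{pS}\pmod{p^s}$.

A superscript $(n)$ will indicate the number of particles. Write the row $t_1$ as
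$x=(x_2,\dots,x_n)$ and put $t'=(t_2,\dots,t_{n-1})$. The weight function of \cite{GV} is
determined by $V^{(1)}=1$ and
\begin{equation}\label{V}
V^{(n)}(t,z)=\Sym_x\Big(V^{(n-1)}(t',x)\prod_{a=2}^n\frac1{x_a-z_a}\Big).
\end{equation}

For a vector $d=(d_{i,j})$ of positive integers, let $\int_dh$ be the coefficient of
$\prod t_{i,j}^{d_{i,j}N-1}$ in $h$. Define
\begin{gather*}
I_{s,\si,d}(z,\la)=\int_d\Phi_s(t,z,\la)\,V(t,\si z),\\
\phi_{s,d}=\sum_\si I_{s,\si,d},\qquad \psi_{s,d}=\sum_\si(-1)^\si I_{s,\si,d}.
\end{gather*}
These are the polynomials of \cite[Theorem 2.5 and Corollary 2.6]{GV}. We also define
\[
P(z)=\int_dF(t,z),\qquad c_{s,d}(z)=\dl(z)^LP(z).
\]
The polynomial $P$ is symmetric.

\subsection{Dunkl kernel}

Let $\theta$ be an indeterminate. The Dunkl operators are
\[
T_a=T_a^\theta=\der_a+\theta\sum_{b\ne a}\frac{1-s_{ab}}{z_a-z_b},
\]
where $s_{ab}$ exchanges $z_a$ and $z_b$. By \cite{Du}, there is a unique series
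$E_\theta=\sum_{k\geq0}E_k$, with $E_k\in\Q(\theta)[z,\la]$ homogeneous of degree $k$ in
$z$ and in $\la$, such that $E_0=1$ and $T_aE_\theta=\la_aE_\theta$ for all $a$. It
satisfies
\begin{equation}\label{sym}
E_\theta(z,\la)=E_\theta(\la,z)=E_\theta(\si z,\si\la).
\end{equation}
The Bessel function is $B_\theta=\frac1{n!}\sum_\si E_\theta(\si z,\la)$. Define
\[
\ga_m(\theta)=\theta^{1-m}\prod_{j=1}^{m-1}(m\theta+j),\qquad
\ga(\theta)=\prod_{m=2}^n\ga_m(\theta).
\]
We shall see in Corollary \ref{rec} that $\ga(\theta)E_\theta$ has no poles for
$-1<\theta<0$. Renormalizations that remove the poles of $E_\theta$ go back to \cite{Op},
see also \cite{GJ}. Put
\[
\hE=\sum_k\hE_k=\big(\ga(\theta)E_\theta\big)\big|_{\theta=-\ka}.
\]

\subsection{Main theorem}

Let $\nu(d)$ be the coefficient of $\prod t_{i,j}^{d_{i,j}-1}$ in
$\prod_{i=1}^{n-1}\dl(t_i)^2$. For example, $\nu(d)=1$ if $d_{i,j}=2(n-i-j)+1$.

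\begin{thm}\label{main}
Assume \eqref{ass}. Let $n\geq2$ and $s\geq1$, and let $d$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\ka\geq1-1/n$, then all the polynomials $k!\,\hE_k$ are integral, and
\begin{equation}\label{cong}
I_{s,\si,d}(z,\la)\equiv(-1)^\si c_{s,d}(z)\,\hE(\si z,p\la)\pmod{p^s},\qquad \si\in S_n .
\end{equation}
Moreover, $c_{s,d}\equiv u\,\nu(d)\,\dl(z)^M\pmod p$ for an integer $u$ that is prime to
$p$ and independent of $d$.
\item[(ii)] If $\ka<1-1/n$, then $I_{s,\si,d}\equiv0\pmod{p^s}$ for all $\si$. Hence
$\phi_{s,d}\equiv\psi_{s,d}\equiv0\pmod{p^s}$.
\end{enumerate}
\end{thm}

\section{A recursion for the Dunkl kernel}\label{sec3}

In this section $\theta$ is a parameter and $t$ is a single variable. Denote
\[
W(t)=\prod_{a=1}^n(t-z_a),\qquad W_a(t)=\frac{W(t)}{t-z_a},\qquad
\bW=\prod_{a=2}^nW(x_a),
\]
and put $\epsilon=(-1)^{n(n-1)/2}$.

\subsection{Reduction modulo exact forms}

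Put $D_\theta A=WA'+\theta W'A$, so that $(AW^\theta)'=(D_\theta A)W^{\theta-1}$. We have
$D_\theta t^j=(n\theta+j)t^{j+n-1}+\dots$. Hence, if $n\theta+j\ne0$ for all integers
$j\geq0$, every polynomial $g(t)$ has a unique presentation
\begin{equation}\label{rho}
g=D_\theta A+\rho_\theta g,\qquad \deg\rho_\theta g\leq n-2 .
\end{equation}
The map $\rho_\theta$ is defined over $\Q(\theta)[z]$ and commutes with permutations of
$z$. The following estimate uses the method of \cite{Ke}.

\begin{lem}\label{ked}
If $\theta\in\Q\cap\Z_p$ and $\deg g\leq k+n-1$, then $A$ and $\rho_\theta g$ in
\eqref{rho} have order at least $\ord g-\max_{0\leq j\leq k}\ord(n\theta+j)$.
\end{lem}

\begin{proof}
The series $w=\prod_a(1-z_a/t)^\theta$ and $w^{-1}$ are integral. Expand at infinity,
\[
gW^{\theta-1}=t^{n\theta-1}\sum_{j\leq k}b_jt^j,\qquad Aw=\sum_ja_jt^j .
\]
Then $\ord b_j\geq\ord g$. The term $(\rho_\theta g)W^{\theta-1}$ contributes only to the
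$b_j$ with $j<0$, so $(n\theta+j)a_j=b_j$ for $j\geq0$. Thus $A$ is the polynomial part of
$w^{-1}\sum_{j=0}^kb_jt^j/(n\theta+j)$.
\end{proof}

We need a second reduction, which stays regular for $-1<\theta<0$. Let
$\deg g\leq k+n-1$. Let $A_0$ be the polynomial of degree at most $n-1$ with
$A_0(z_a)=g(z_a)/(\theta W'(z_a))$ for all $a$. Then $g=D_\theta A_0+Wh$, where
$\deg h\leq\max(k-1,n-2)$. Write $h=D_{\theta+1}A_1+\rho_{\theta+1}h$. Since
$WD_{\theta+1}A_1=D_\theta(WA_1)$, we get
\begin{equation}\label{R}
g=D_\theta A+Rg,\qquad A=A_0+WA_1,\qquad Rg:=W\rho_{\theta+1}h .
\end{equation}
The only denominators in \eqref{R} are $\dl(z)$, $\theta$, and $n(\theta+1)+j$ with
$0\leq j\leq k-n$.

Let $\brho$ and $\bR$ be the operators that apply $\rho_\theta$ and $R$, respectively, in
each of the variables $x_2,\dots,x_n$. Then $\brho\bR=\brho$. If $g(x)$ is antisymmetric,
then for degree reasons $\brho g$ is a multiple of $\dl(x)$ and $\bR g$ is a multiple of
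$\dl(x)\bW$, with factors independent of $x$.

\subsection{Dixon-Anderson integral}

Let $z_1>\dots>z_n$ be real, and let $\Pi$ be the box $z_{a-1}>x_a>z_a$, $a=2,\dots,n$. On
$\Pi$ the sign of $\bW$ is $\epsilon$. For $\theta>0$ we have \cite{Di,An}
\begin{equation}\label{DA}
\int_\Pi\dl(x)|\bW|^{\theta-1}dx=\frac{\Gamma(\theta)^n}{\Gamma(n\theta)}\,\dl(z)^{2\theta-1}.
\end{equation}
The integral $\int_\Pi g\,|\bW|^{\theta-1}dx$ does not change when $g$ is replaced by
$\brho g$ or $\bR g$. Comparing \eqref{DA} at $\theta$ and $\theta+1$, we obtain
\begin{equation}\label{cont}
\brho\big(\dl(x)\bW\big)=\frac{\epsilon}{n\,\ga_n(\theta)}\,\dl(z)^2\dl(x).
\end{equation}
Next put $g_a=\dl(x)\,\der\bW/\der z_a$. Differentiating \eqref{DA}, taken at $\theta+1$,
with respect to $z_a$ gives
\begin{equation}\label{GM}
\theta\,\bR g_a=(2\theta+1)\,\frac{\der_a\dl(z)}{\dl(z)}\,\dl(x)\bW .
\end{equation}
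Both identities are rational in $\theta$, so they hold wherever their terms are defined.

\subsection{Intertwining operator}

For a polynomial $f(x)$ define $G_f$ and $Kf$ by
\[
G_f=\Alt_x\Big(f(x)\prod_{a=2}^nW_a(x_a)\Big),\qquad
\brho\,G_f=\frac\epsilon n\,\dl(z)\,(Kf)(z)\,\dl(x).
\]
If $\deg f\leq k$, then $G_f$ has degree at most $k+n-1$ in each $x_a$. By \eqref{cont},
\begin{equation}\label{RG}
\bR\,G_f=\frac{\ga_n(\theta)\,Kf}{\dl(z)}\,\dl(x)\bW .
\end{equation}

For $\theta>0$, a recursion for the Dunkl kernel by integrals over interlacing variables
was obtained by Sawyer \cite{Sa}. We need the following algebraic version, and we include
a proof.

\begin{lem}\label{K}
The operator $K$ maps $\Q(\theta)[x]$ to $\Q(\theta)[z]$ and preserves the grading. We
have $K1=1$, $T_1K=0$, and $T_aK=KT_a$ for $a\geq2$, where the last $T_a$ is the Dunkl
operator in the variables $x_2,\dots,x_n$.
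\end{lem}

\begin{proof}
If $f=\prod x_b^{\alpha_b}$, then $\brho G_f$ is the determinant of the values at
$x_2,\dots,x_n$ of the $n-1$ polynomials $\rho_\theta(t^{\alpha_b}W_b)$. Suppose
$z_i=z_j$. Then all $W_b$ and all $D_\theta A$ vanish at $t=z_i$, and so do these $n-1$
polynomials. As they have degree at most $n-2$, they are linearly dependent. Hence $Kf$ is
a polynomial. It is homogeneous of the same degree as $f$.

The determinant of the coefficients of $W_1,\dots,W_n$ in the basis $t^{n-1},\dots,1$
equals $\epsilon\dl(z)$, as one sees by evaluating at $z_1,\dots,z_n$. It does not change
if we replace $W_1$ by $W'=\sum_bW_b$ and then each $W_b$, $b\geq2$, by
$W_b-W'/n=\rho_\theta W_b$. Since $W'$ has leading coefficient $n$, this gives $K1=1$.

It is enough to prove the remaining identities for real $\theta>2$. Put
\[
U=|\bW|^\theta,\qquad Q=\prod_{a=2}^n\frac1{x_a-z_a},\qquad
\langle g\rangle=\int_\Pi\Alt_x(g)\,dx .
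\]
Let $s^z_{ab}$ and $s^x_{ab}$ be the transpositions of the $z$'s and of the $x$'s. By
\eqref{DA}, there is a constant $C_0\ne0$ such that
\[
\langle fUQ\rangle=C_0\,\dl(z)^{2\theta}Kf,\qquad
\langle fU\,s^z_{ab}Q\rangle=-C_0\,\dl(z)^{2\theta}s^z_{ab}Kf .
\]
Consequently
\begin{equation}\label{k1}
C_0\,\dl(z)^{2\theta}\,T_aKf=\big\langle f\,T^{-\theta}_{z_a}(UQ)\big\rangle .
\end{equation}
Integration by parts and antisymmetry give
\begin{equation}\label{k2}
\big\langle f\,T^{-\theta}_{x_a}(UQ)\big\rangle=-\big\langle (T^\theta_{x_a}f)\,UQ\big\rangle .
\end{equation}
For distinct $a,b\geq2$ we have
\[
\frac{Q-s^z_{1b}Q}Q=\frac{z_b-z_1}{x_b-z_1},\qquad
\frac{Q-s^z_{ab}Q}Q=\frac{Q-s^x_{ab}Q}Q=-\frac{(x_a-x_b)(z_a-z_b)}{(x_a-z_b)(x_b-z_a)} .
\]
The first formula gives $T^{-\theta}_{z_1}(UQ)=0$. For $a\geq2$, the difference part of
$T^{-\theta}_{z_a}+T^{-\theta}_{x_a}$ multiplies $UQ$ by
\[
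-\frac\theta{x_a-z_1}-\theta\sum_{b\geq2,\ b\ne a}\Big(\frac1{x_a-z_b}-\frac1{x_b-z_a}\Big),
\]
and $\der/\der z_a+\der/\der x_a$ multiplies it by the opposite expression. So
$(T^{-\theta}_{z_a}+T^{-\theta}_{x_a})(UQ)=0$. Now apply \eqref{k1} and \eqref{k2}.
\end{proof}

\begin{cor}\label{rec}
Let $\la'=(\la_2-\la_1,\dots,\la_n-\la_1)$. Then
\begin{equation}\label{Erec}
E^{(n)}_\theta(z,\la)=e^{\la_1|z|}\,K\,E^{(n-1)}_\theta(x,\la').
\end{equation}
The series $E_\theta$ has no poles for $\theta>0$, and $\ga(\theta)E_\theta$ has no poles
for $-1<\theta<0$.
\end{cor}

\begin{proof}
By Lemma \ref{K}, the right-hand side of \eqref{Erec} has the defining properties of
$E_\theta^{(n)}$. The operator $K$ is regular for $\theta>0$ by its definition, and
$\ga_nK$ is regular for $-1<\theta<0$ by \eqref{RG}.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

In this section $\theta=-\ka$. It is a $p$-adic unit, since $r<q<p$.

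\subsection{Hasse-Witt determinant}

Let $H_s(z)$ be the determinant of the $(n-1)\times(n-1)$ matrix whose $(i,j)$ entry is
the coefficient of $t^{iN-1}$ in $t^{j-1}W^M$. For $s=1$, determinants of this kind are
evaluated in \cite{V1} under the assumption of ample reduction. The next proof follows the
same pattern.

\begin{lem}\label{HW}
If $\ka\geq1-1/n$, then
\[
H_s\equiv\pm\prod_{j=1}^{n-1}\binom M{jL}\cdot\dl(z)^{M-L}\not\equiv0\pmod p .
\]
\end{lem}

\begin{proof}
The assumption means that $(n-1)L\leq M$. The polynomial $H_s$ is symmetric and
homogeneous of degree $(M-L)n(n-1)/2$.

Work modulo $p$. For $h=\sum_{b=0}^{N-1}t^bh_b(t^N)$ put $\mathcal C h=h_{N-1}$. Then
$H_s$ is the determinant of the map $g\mapsto\mathcal C(gW^M)$ on polynomials of degree at
most $n-2$. Since $(t+v)^N=t^N+v^N$, a shift of the argument of $h$ by $v$ shifts the
argument of $\mathcal Ch$ by $v^N$. Shifts are unipotent, so $H_s$ is invariant under
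simultaneous translation of $z_1,\dots,z_n$. For $z_2=0$ the first row of the matrix is
divisible by $z_1^{M-L}$. Hence $H_s$ is divisible by $(z_1-z_2)^{M-L}$. By symmetry and
degree, it is a constant multiple of $\dl(z)^{M-L}$.

The constant is the coefficient of $\prod_az_a^{(n-a)(M-L)}$. Let $e_\mu$ be the
coefficient of $y^\mu$ in $\prod_a(1+z_ay)^M$. Its degree in $z_1,\dots,z_l$ is at most
$\min(\mu,lM)$. The entry in row $i=n-a$ and column $j$ is $\pm e_{\mu_a+j-i}$, where
$\mu_a=aM-(n-a)L$. Use the bound $\mu$ for the rows with $a\leq l$ and the bound $lM$ for
the others. Then the term of the determinant given by a permutation $\pi$ has degree in
$z_1,\dots,z_l$ at most
\[
\sum_{a\leq l}(n-a)(M-L)+\sum_{i\geq n-l}(\pi(i)-i).
\]
The last sum is nonpositive, and it vanishes for all $l$ only if $\pi$ is the identity. So
our monomial comes only from the diagonal. There it is the product of the
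lexicographically leading terms
\[
\binom M{(n-a)L}(z_1\cdots z_a)^Mz_a^{-(n-a)L}
\]
of the $e_{\mu_a}$. Finally, each of the $s$ base $p$ digits of $M$ equals $M_1$, and each
digit of $jL$ equals $jL_1\leq M_1$. By Lucas's theorem the binomial coefficients are
prime to $p$.
\end{proof}

\subsection{Integrality of the reduction}

The use of an invertible Hasse-Witt matrix to get integrality is familiar from
\cite{Ka,BV}.

\begin{lem}\label{int}
Let $\ka\geq1-1/n$ and $\deg g\leq k+n-1$. Then in \eqref{R} we have
\[
\ord A\geq\ord g-\tfrac12\max(0,k-n),\qquad \ord Rg\geq\ord g .
\]
\end{lem}

\begin{proof}
We may assume $\ord g=0$. Then $A_0$ and $h$ are integral. Suppose that $p^e$ divides
$n(\theta+1)+j$, where $e\geq1$ and $j\geq0$. Since $\theta+1\equiv-L_e\pmod{p^e}$, we get
$j\equiv nL_e\pmod{p^e}$. The assumption on $\ka$ gives $nL_e<p^e$. Hence
$j\geq nL_e\geq2e$. Lemma \ref{ked}, applied to $h$ and $\theta+1$, gives the first
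inequality.

For the second, choose $s$ so large that $p^sA$ is integral, and take the corresponding
$N$ and $M$. We have
\[
gW^{M-1}=(AW^M)'+(\theta-M)W'AW^{M-1}+(\rho_{\theta+1}h)W^M .
\]
Take the coefficients of $t^{iN-1}$, $i=1,\dots,n-1$. They are integral for the left-hand
side and for the first two terms on the right. So the coefficients of $\rho_{\theta+1}h$
solve an integral linear system with determinant $H_s$. By Lemma \ref{HW} and Cramer's
rule they are integral.
\end{proof}

Call a $\Q(z)$-linear map $\ell:\Q(z)[x]\to\Q(z)$ {\it closed modulo $p^s$} if, for every
integral $h$, the value $\ell(h)$ is integral and $\ell(\der h/\der x_a)\equiv0\pmod{p^s}$
for all $a$.

\begin{cor}\label{red}
Let $\ka\geq1-1/n$, and let $\ell$ be closed modulo $p^s$. If $g(x)$ has degree at most
$k+n-1$ in each $x_a$ and $\ord g\geq\frac12\max(0,k-n)$, then
\[
\ell(g\,\bW^{M-1})\equiv\ell\big((\bR g)\,\bW^{M-1}\big)\pmod{p^s}.
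\]
\end{cor}

\begin{proof}
Apply $R$ in one variable at a time. By Lemma \ref{int} the order does not decrease, and
the degrees in the other variables do not increase. So each step changes $g$ by
$D_\theta A$, taken in some variable $x_a$, with $A$ integral. It remains to note that
$(D_\theta A)\bW^{M-1}\equiv\frac\der{\der x_a}\big(AW(x_a)\bW^{M-1}\big)\pmod{p^s}$.
\end{proof}

\subsection{The case $\ka\geq1-1/n$}

Define
\[
J(z,\la)=\int_de^{pS}FV,\qquad C(z)=\dl(z)^{2L+1}P(z).
\]
Since $S$ and $F$ are symmetric in $z$,
\begin{equation}\label{IJ}
I_{s,\si,d}(z,\la)\equiv\dl(z)^{L+1}J(\si z,\la)\pmod{p^s}.
\end{equation}
We have $S^{(n)}=\la_1|z|+S^{(n-1)}(t',x,\la')$ and
$F^{(n)}=\dl(x)^{2L+2}\bW^MF^{(n-1)}(t',x)$. Let $\int_{d_1}$ denote the extraction of the
coefficient in the row $x$ alone, and put
\[
\ell(h)=\int_{d_1}C^{(n-1)}(x)\,h .
\]
Extracting first the coefficient in $t'$ and using \eqref{V}, we obtain for every $\ka$
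\begin{align}
P^{(n)}&=\ell\big(\dl(x)\bW^M\big),\label{Prec}\\
J^{(n)}&=e^{p\la_1|z|}\int_{d_1}\dl(x)^{2L+1}\,G_{\dl(x)J^{(n-1)}(x,\la')}\,\bW^{M-1}.\label{Jrec}
\end{align}

\begin{thm}\label{ind}
Let $n\geq1$ and $\ka\geq1-1/n$. Then
\begin{enumerate}
\item[(a)] all $k!\,\hE_k$ are integral;
\item[(b)] $\der_aC\equiv0\pmod{p^s}$ for all $a$;
\item[(c)] $\dl(z)J(z,\la)\equiv P(z)\hE(z,p\la)\pmod{p^s}$;
\item[(d)] $P\equiv u\,\nu(d)\,\dl(z)^{M-L}\pmod p$, where $u$ is prime to $p$ and
independent of $d$.
\end{enumerate}
\end{thm}

\begin{proof}
For $n=1$ we have $P=C=1$ and $J=e^{p\la_1z_1}$, so the statements hold. Assume them for
$n-1$. By (b), the functional $\ell$ is closed modulo $p^s$. Put
$f=\hE^{(n-1)}(x,p\la')$, and let $f_k$ be its part of degree $k$ in $\la$. By (a) and
\eqref{half}, $\ord f_k\geq k/2$. Since $P^{(n-1)}$ is symmetric, (c) and \eqref{Jrec}
give
\begin{equation}\label{Jl}
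J^{(n)}\equiv e^{p\la_1|z|}\sum_{k\geq0}\ell\big(G_{f_k}\bW^{M-1}\big)\pmod{p^s}.
\end{equation}
So far we have used only the inequality $\ka\geq1-1/(n-1)$.

(a) By \eqref{RG} and Lemma \ref{int}, the operator $\ga_nK$ preserves integrality. The
series $\sum h_k$, graded by the degree in $\la$, for which all $k!\,h_k$ are integral form
a ring. So (a) follows from \eqref{Erec}.

(b) By \eqref{Prec}, $\der_aP=M\ell(g_a\bW^{M-1})$. The polynomial $g_a$ is integral and
has degree at most $2n-2$ in each $x_b$. Corollary \ref{red} with $k=n-1$ and formula
\eqref{GM} give
\[
\der_aP\equiv(2\theta+1)\frac{\der_a\dl(z)}{\dl(z)}\,P\pmod{p^s}.
\]
Since $2\theta+1\equiv-(2L+1)\pmod{p^s}$, this is (b).

(c) Apply Corollary \ref{red} to each $G_{f_k}$ in \eqref{Jl}. By \eqref{RG},
\eqref{Prec} and \eqref{Erec},
\[
\dl(z)J^{(n)}\equiv P^{(n)}e^{p\la_1|z|}\,\ga_nKf=P^{(n)}\hE^{(n)}(z,p\la)\pmod{p^s}.
\]

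(d) Let $d'$ be $d$ without its first row, and put $x^N=(x_2^N,\dots,x_n^N)$. By
induction,
\[
C^{(n-1)}\equiv u'\nu(d')\,\dl(x)^N\equiv u'\nu(d')\,\dl(x^N)\pmod p .
\]
So only those monomials of $\dl(x)\bW^M$ whose exponents are all congruent to $-1$ modulo
$N$ contribute to \eqref{Prec} modulo $p$. This polynomial is antisymmetric, of degree
less than $nN-1$ in each variable. Hence the sum of those terms is
$H_s\,\dl(x^N)\prod_ax_a^{N-1}$. Thus $P^{(n)}\equiv u'\nu(d)H_s\pmod p$, and Lemma
\ref{HW} applies.
\end{proof}

Theorem \ref{ind} and \eqref{IJ} prove Theorem \ref{main}(i), because
$\dl(\si z)=(-1)^\si\dl(z)$.

\subsection{The case $\ka<1-1/n$}

\begin{lem}\label{van}
Let $\ka<1-1/n$. Let $g(x)$ be integral and antisymmetric, of degree at most $k+n-1$ in
each $x_a$, where $k\geq0$. If $s\geq1$ and $\ell$ is closed modulo $p^s$, then
\[
\ord\ell\big(g\,\bW^{M_s-1}\big)\geq s-k/2 .
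\]
\end{lem}

\begin{proof}
We use induction on $s$. We may assume $k\leq2s-1$, as otherwise the claim is trivial.
Write $g\bW^{M_s-1}=\sum_\alpha b_\alpha\prod_ax_a^{\alpha_a-1}$.

We have $nr\leq(n-1)q-1$ and $(N-1)/q\geq1+p+\dots+p^{s-1}\geq k$. So the degree of
$g\bW^{M_s-1}$ in each variable is at most
\[
k-1+nM_s\leq k-1+(n-1)(N-1)-\frac{N-1}q<(n-1)N-1 .
\]
If $b_\alpha\ne0$, the $n-1$ positive integers $\alpha_a$ are distinct by antisymmetry,
and they are less than $(n-1)N$. Hence they are not all divisible by $N$, that is,
$e:=\min_a\ord\alpha_a<s$.

Since $\ell$ is closed, $\ord\ell(\prod x_a^{\alpha_a-1})\geq s-e$. It remains to show
that $\ord b_\alpha\geq e-k/2$. This is clear for $e=0$. For $e\geq1$, let $\ell'(h)$ be
the coefficient of $\prod x_a^{\alpha_a-1}$ in $h\,\bW^{M_s-M_e}$. The number $p^e$
divides $M_s-M_e$ and all $\alpha_a$, so $\ell'$ is closed modulo $p^e$. We have
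$b_\alpha=\ell'(g\bW^{M_e-1})$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $m$ be the least positive integer with $\ka<1-1/m$. Then $2\leq m\leq n$ and
$\ka\geq1-1/(m-1)$, so \eqref{Jl} holds for $m$ particles. There $\ord G_{f_k}\geq k/2$.
By Lemma \ref{van}, every term of the sum has order at least $s$. Hence
$J^{(m)}\equiv0\pmod{p^s}$. By \eqref{Jrec} the same is true of $J^{(m+1)},\dots,J^{(n)}$.
Now use \eqref{IJ}.
\end{proof}

\section{The $p$-adic limit as $s\to\infty$}\label{sec5}

In this section $\ka\geq1-1/n$.

\subsection{The eigenfunctions and their limit}

We use the known formula
\begin{equation}\label{shift}
\sum_\si(-1)^\si E_\theta(\si z,\la)
=\frac{\dl(z)\dl(\la)B_{\theta+1}(z,\la)}{\prod_{m=2}^n\prod_{j=1}^{m-1}(m\theta+j)} .
\end{equation}
The proportionality of the two sides is Opdam's shift principle \cite{Op}. The constant is
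found by applying $\dl(T)$ at $z=0$ and using
$\dl(T)\dl=n!\prod_{m=2}^n\prod_{j=1}^{m-1}(m\theta+j)$, see \cite{Op,DJO}. Define
\begin{align*}
\psi_\infty(z,\la)&=\sum_\si\hE(\si z,p\la),\\
\phi_\infty(z,\la)&=(-p/\ka)^{n(n-1)/2}\,\dl(z)\dl(\la)\,B_{1-\ka}(z,p\la).
\end{align*}
Let $\Omega\subset\C_p^{2n}$ be the set where $|z_a|_p\leq1$ and $|\la_a|_p\leq1$ for all
$a$, and $|\dl(z)|_p=1$.

\begin{thm}\label{lim}
The series $\phi_\infty,\psi_\infty$ are nonzero and integral, and they converge uniformly
on the closed unit polydisc. For all $s$ and $d$,
\begin{equation}\label{pp}
\phi_{s,d}\equiv c_{s,d}\,\phi_\infty,\qquad \psi_{s,d}\equiv c_{s,d}\,\psi_\infty\pmod{p^s}.
\end{equation}
If $p\nmid\nu(d)$, then $\phi_{s,d}$ and $\psi_{s,d}$ are nonzero modulo $p^s$ for all
large $s$, and on $\Omega$
\[
\Big|\frac{\phi_{s,d}}{c_{s,d}}-\phi_\infty\Big|_p\leq p^{-s},\qquad
\Big|\frac{\psi_{s,d}}{c_{s,d}}-\psi_\infty\Big|_p\leq p^{-s}.
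\]
If in addition $\ka>1-1/n$, then uniformly on $\Omega$
\[
\lim_{s\to\infty}\frac{\psi_{s,d}(z,\la)}{\psi_{s,d}(z,0)}=B_{-\ka}(z,p\la).
\]
\end{thm}

\begin{proof}
By \eqref{shift}, $\phi_\infty=\sum_\si(-1)^\si\hE(\si z,p\la)$. So integrality and
convergence follow from Theorem \ref{main}(i) and \eqref{half}, and \eqref{pp} follows
from \eqref{cong}. The series $\phi_\infty$ is nonzero by its definition. The series
$\psi_\infty$ is nonzero because $\dl(T)\psi_\infty=\dl(p\la)\phi_\infty$.

If $p\nmid\nu(d)$, then $\ord c_{s,d}=0$ and $|c_{s,d}|_p=1$ on $\Omega$. This gives the
nonvanishing and the estimates. If $\ka>1-1/n$, then $m\ka\notin\Z$ for $2\leq m\leq n$.
Hence $\ga(-\ka)\ne0$ and $\psi_\infty=n!\,\ga(-\ka)B_{-\ka}(z,p\la)$. The last statement
follows, since $B_{-\ka}(z,0)=1$.
\end{proof}

For $n=2$ we have
\[
B_{-\ka}(z,p\la)=e^{p(\la_1z_1+\la_2z_2)}\,{}_1F_1\big(-\ka;-2\ka;\,p(\la_2-\la_1)(z_1-z_2)\big),
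\]
and the second factor is the limit found in \cite[Theorem 4.2]{GV}.

\subsection{Bispectral duality}

The $p^s$-truncation is compatible with the exchange of the coordinates and the spectral
variables.

\begin{cor}
For all $s,d,\si$,
\[
c_{s,d}(\la)\,I_{s,\si,d}(z,\la)\equiv c_{s,d}(z)\,I_{s,\si^{-1},d}(\la,z)\pmod{p^s}.
\]
Hence $c_{s,d}(\la)\phi_{s,d}(z,\la)$ and $c_{s,d}(\la)\psi_{s,d}(z,\la)$ are invariant
modulo $p^s$ under $z\leftrightarrow\la$.
\end{cor}

\begin{proof}
By \eqref{sym} and homogeneity, $\hE(\si z,p\la)=\hE(\si^{-1}\la,pz)$. Apply \eqref{cong}.
\end{proof}

\subsection{The case $\ka=1-1/n$}

At $\theta=-(n-1)/n$ the function $\ga$ has a simple zero, so $\hE$ is proportional to the
residue of the Dunkl kernel. Let $\mathcal J\subset\Q[z]$ be the radical of the form
$(f,g)\mapsto(f(T)g)(0)$ at this $\theta$. The quotient by $\mathcal J$ is the irreducible
quotient of the polynomial representation of the rational Cherednik algebra with parameter
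$(n-1)/n$. After removal of the center of mass it is finite-dimensional \cite{BEG}.

\begin{thm}
For $\ka=1-1/n$, the Taylor coefficients in $\la$ of the limit $\hE(z,p\la)$ span
$\mathcal J$.
\end{thm}

\begin{proof}
Fix a degree $k$ and use monomial bases. Let $Y(\theta)$ be the Gram matrix of the form,
and let $X(\theta)$ be the matrix of coefficients of $\ga(\theta)E_k$. The equations
$T^\alpha E_k=\la^\alpha$, for $\alpha$ of total degree $k$, give $YX=XY=\ga(\theta)$. At
$\theta=-\ka$ the image of $X$ therefore lies in $\ker Y$. Conversely, let
$v\in\ker Y(-\ka)$. Differentiating $XY=\ga$ at $\theta=-\ka$ gives $XY'v=\ga'(-\ka)v$.
Since $\ga'(-\ka)\ne0$, the vector $v$ is in the image of $X$.
\end{proof}

\section{Other primes and couplings}\label{sec6}

We now drop assumption \eqref{ass}. The recursion of Section \ref{sec3} still produces
eigenfunctions modulo $p^s$, also where the construction of \cite{GV} gives zero.

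\begin{thm}\label{all}
Let $p$ be an odd prime and $\theta=a/q$, where $a,q$ are positive integers and
$p\nmid q$. Then
\[
\ord(k!\,E_k)\geq-\frac{n(n-1)}2\big[\log_p(na+qk)\big].
\]
Hence $E_\theta(z,p\la)$ converges uniformly on the closed unit polydisc. It is integral
if $p>na+n(n-1)q$.
\end{thm}

\begin{proof}
Put $e=[\log_p(na+qk)]$. For $m\leq n$ and $0\leq j\leq k$ we have
$\ord(m\theta+j)\leq e$. By Lemma \ref{ked}, the operator $K$ for $m$ particles lowers the
order of a polynomial of degree at most $k$ by at most $(m-1)e$. The estimate follows from
\eqref{Erec} by induction, and convergence follows from \eqref{half}.

If $p>na+n(n-1)q$ and $e\geq1$, then $qk\geq p^e-na>e\,n(n-1)q$. So $e\,n(n-1)/2<k/2$, and
\eqref{half} gives integrality.
\end{proof}

Let $\ka\in\Q\cap\Z_p$ be arbitrary, and let $\theta$ be a positive number among $\ka$ and
$1-\ka$. Let $b$ be the least integer such that $p^bB_\theta(z,p\la)$ is integral. It
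exists by Theorem \ref{all}, and $b=0$ for all large $p$. Let $\beta_s$ be the sum of the
terms of this series of order less than $s$. It is a polynomial of degree $O(s)$, symmetric
in $z$. Let $m_s$ be a positive integer congruent to $\theta$ modulo $p^s$.

\begin{cor}
For all $n$ and $s$, the polynomial $\dl(z)^{m_s}\beta_s(z,\la)$ is nonzero modulo $p$ and
satisfies \eqref{CM} with the coefficient $\ka(\ka-1)$. The polynomials $\beta_s$ converge
to $p^bB_\theta(z,p\la)$ uniformly on the closed unit polydisc.
\end{cor}

\begin{proof}
For every $m$,
\[
\dl^{-m}\circ\Big(\sum_i\der_i^2-\sum_{i\ne j}\frac{m(m-1)}{(z_i-z_j)^2}\Big)\circ\dl^m
=\sum_i\der_i^2+2m\sum_{i<j}\frac{\der_i-\der_j}{z_i-z_j}.
\]
For $m=\theta$, the right-hand side acts on symmetric functions as $\sum_iT_i^2$. So it
multiplies $B_\theta(z,p\la)$ by $p^2\sum_i\la_i^2$. Reduce modulo $p^s$ and use
$m_s(m_s-1)\equiv\ka(\ka-1)$. The other statements follow from the choice of $b$ and
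$\beta_s$.
\end{proof}

\section{Discussion}\label{sec7}

Theorem \ref{main} concerns $0<\ka<1$ and $p\equiv1\pmod q$. Master polynomials can also
be written for the shifted couplings $r/q+m$ of \cite{GV} and for other primes. Section
\ref{sec6} gives eigenfunctions for those parameters, but we have not compared them with
the coefficients of the master polynomials. For other primes the base $p$ digits of $-\ka$
are not all equal, and the order of $c_{s,d}$ may grow linearly with $s$.

The KZ equations considered here have rank $n!$. By \eqref{cong}, all choices of $d$ lead
to multiples of one solution. A description of all solutions modulo $p^s$ remains to be
found. It is also natural to ask whether the threshold $1-1/n$ persists for the
Ruijsenaars-Schneider system, with a $q$-analog of the integral \eqref{DA} in its place.

\end{document}
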